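# Weighted flow time from a single recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batra, Garg and Kumar proved that preemptive weighted flow time on one machine has a constant-factor approximation in time polynomial in the number $n$ of jobs and the ratio $P$ of the largest to the smallest job size. We give a short, self-contained proof. The algorithm is one three-case recurrence followed by earliest-deadline-first scheduling. It has ratio $6+\varepsilon$ and uses $O(\varepsilon^{-1}n^3\log(2nP))$ arithmetic operations. A variant of the same argument gives a short proof of the known $(1+\varepsilon)$-approximation in time $(nP)^{O_\varepsilon(1)}$.

## 1. Introduction

There are $n$ jobs and one machine. Job $j$ has a release time $r_j\ge 0$, a size $p_j>0$ and a weight $w_j>0$, all rational. Preemption is allowed. If job $j$ completes at time $C_j$, its flow time is $F_j=C_j-r_j$. We want to minimize $\sum_j w_jF_j$. Let $\mathrm{OPT}$ be the minimum, and let $P=\max_j p_j/\min_j p_j$.

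### Previous results

- Bansal and Pruhs [3] gave an $O(\log\log P)$-approximation.
- Batra, Garg and Kumar [4, Theorem 1.1] gave the first $O(1)$-approximation in time polynomial in $n$ and $P$. This is the theorem we reprove.
- Feige, Kulkarni and Li [5] made the running time polynomial by a black-box reduction to instances with polynomially bounded $P$.
- Rohwedder and Wiese [9] obtained the ratio $2+\varepsilon$, and Armbruster, Rohwedder and Wiese [1] obtained $1+\varepsilon$. Both papers reduce to a geometric covering problem, treat it in pseudo-polynomial time, and then apply [5].
- The simplest previous proof that we know is in another paper of Armbruster, Rohwedder and Wiese [2]. It gives a $6$-approximation in time $O(nT^4)$ for integer data with time horizon $T$. A second dynamic program gives the ratio $6+\varepsilon$ in polynomial time.

### What is new

**Theorem 1.** *For $0<\varepsilon\le1$, a schedule of cost at most $(6+\varepsilon)\mathrm{OPT}$ can be computed deterministically with $O(\varepsilon^{-1}n^3\log(2nP))$ arithmetic operations on numbers of polynomial bit length.*

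Taking $\varepsilon=1$ gives the theorem of [4] at full strength, with only logarithmic dependence on $P$.

The ratio is that of [2]. Our contribution is the proof, all of which is in Section 2. The recurrence finds the exact optimum of a labelling problem on a fixed tree. The approximation analysis therefore only compares labellings with schedules, and needs no invariant about partial schedules.

| | Proof in [2] | This proof |
|---|---|---|
| One step of the algorithm | Separate old from new jobs, guess a dividing time, run Lawler–Moore on the old jobs, solve two subproblems, merge their deadlines | One sum, or one minimum of two terms |
| Feasibility | Proved for the merged deadlines in every table cell | One set inclusion |
| Ratio | "Good" cells, a rescheduling lemma, and an induction with a two-term cost bound | One explicit labelling, charged job by job |
| Polynomial time | A second dynamic program, indexed by cost | The same recurrence, stored as step functions |
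| Results quoted without proof | The interval criterion for deadlines, and the Lawler–Moore algorithm | None |
| Time for ratio 6 on integer data | $O(nT^4)$ | $O(nT\log T)$ |

Section 3 is not needed for Theorem 1. It uses the same method to reprove the following result of [1], without the geometric covering problem.

**Theorem 2.** *For every fixed $\varepsilon>0$, a schedule of cost at most $(1+\varepsilon)\mathrm{OPT}$ can be computed deterministically in time polynomial in $n$ and $P$.*

### Credit for the ingredients

Letting a job pay independently for dyadic intervals of growing length is due to [4]. Summarizing earlier jobs by a few numbers is the key idea of [1], and our parameter $b$ plays the role of the starting time in [2]. Our recurrence can be viewed as a one-number version of the dynamic program of [1], stated directly on jobs. The accounting $6=4+2$ also appears in [2].

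The accept-or-pay step is that of Lawler and Moore [8], and Lemma 1 is classical (see Horn [6]). Cost rounding is the usual knapsack technique [7], applied to this problem in [2]. The randomly shifted hierarchy of scales in Section 3 is adapted from [9].

## 2. Proof of Theorem 1

Number the jobs so that $r_1\le\dots\le r_n$, and put $r_{n+1}=\infty$. Scale time so that $1\le p_j\le P$.

If two consecutive release times differ by more than $2nP$, we solve the two sides separately. This is harmless, because every schedule we construct ends within $2nP$ of its last release time. So we may assume $r_1=0$ and $r_n\le 2n(n-1)P$. Let $T$ be the least power of two with $T\ge r_n+\sum_jp_j$. Then $T\le4n^2P$.

### 2.1 Deadlines

For a set $S$ of jobs, let $M(S)$ be the time at which $S$ is finished if we run only these jobs, in order of release. To compute it, start with $b=0$ and, for each $j\in S$ in increasing order, set
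$$b\leftarrow\max(b,r_j)+p_j .$$
Clearly $M(S)\le T$.

Given deadlines $d_1,\dots,d_n$, the rule *earliest deadline first* (EDF) always runs a released, unfinished job of smallest deadline, breaking ties by index.

**Lemma 1.** *$M(S)$ is the earliest time by which any schedule can finish $S$. In particular, $M$ is monotone under inclusion. EDF meets all deadlines if $M(\{j:d_j\le\tau\})\le\tau$ for every deadline $\tau$.*

*Proof.* Call a schedule *$S$-greedy* if it works on $S$ whenever some released job of $S$ is unfinished. Suppose such a schedule finishes $S$ at time $C$. Let $[u,C]$ be the longest interval ending at $C$ throughout which it works on $S$. All work done in $[u,C]$ belongs to jobs released at or after $u$, since otherwise the interval would extend further left. Hence no schedule finishes $S$ before $C$.

Running $S$ in order of release is $S$-greedy. So $M(S)$ is the earliest possible finishing time, and every $S$-greedy schedule attains it. Finally, EDF is $S$-greedy for every set $S=\{j:d_j\le\tau\}$. ∎

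### 2.2 The algorithm

For a single time $\tau$, choosing which jobs to finish by $\tau$ is like a knapsack problem: scan the jobs in order and remember only $b$. We run this scan for a whole interval of times $\tau$ at once, and halve the interval when the release times come close to it. The two halves then proceed independently.

Let $I=[s,t)$ be an interval of integer length $|I|=t-s$ obtained from $[0,T)$ by repeated halving. Write $I^-$ and $I^+$ for its halves. For $b\ge0$, define $V(j,I,b)$ by the first case that applies.

- **Stop.** If $r_j\ge t$, then $V(j,I,b)$ is $0$ if $b\le s$, and $\infty$ otherwise.
- **Split.** If $|I|>\max(1,\,s-r_j)$, then
$$V(j,I,b)=V(j,I^-,b)+V(j,I^+,b).$$
- **Choose.** Otherwise,
$$V(j,I,b)=\min\Big\{\underbrace{V\big(j+1,\,I,\,\max(b,r_j)+p_j\big)}_{\text{accept } j},\ \ \underbrace{w_j(t-r_j)+V(j+1,I,b)}_{\text{postpone } j}\Big\}.$$

> **Algorithm.** Compute $V(1,[0,T),0)$ and trace back the minimizing choices. Let $d_j$ be the largest $t$ such that $j$ is postponed at some interval $[s,t)$. Run EDF with the deadlines $d_j$.

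Which case applies does not depend on $b$. So the pairs $(j,I)$ reached from $(1,[0,T))$ form a fixed tree. Stop nodes are leaves, split nodes have two children, and choose nodes have one.

For each integer $\tau\in[0,T)$, the nodes with $\tau\in I$ form a root-to-leaf path, which we call *path $\tau$*. It meets the jobs in increasing order and has at most one choose node for each. Its leaf $(k,[s,t))$ has $r_k\ge t\ge\tau+1$. Therefore:

$$\text{every job } j \text{ with } r_j<\tau+1 \text{ has a choose node on path } \tau. \tag{1}$$

A *labelling* marks each choose node "accept" or "postpone". Its cost is the sum of the *charges* $w_j(t-r_j)$ over the postponed nodes $(j,[s,t))$. Let $A_\tau$ be the set of jobs accepted on path $\tau$. The labelling is *valid* if
$$M(A_\tau)\le\tau\qquad\text{for all integers }\tau\in[0,T).$$

The value of $b$ that reaches a leaf with interval $[s,t)$ equals $M(A_\tau)$ for every integer $\tau\in[s,t)$. So the tests $b\le s$ at the leaves say exactly that the labelling is valid. The recurrence tries both labels at each choose node, and the two subtrees of a split node can be labelled independently. Hence **$V(1,[0,T),0)$ is the minimum cost of a valid labelling.**

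We need one more fact about the tree. Every non-leaf node $(j,I)$, with $I=[s,t)$, satisfies
$$0<t-r_j\le4|I|. \tag{2}$$
The left inequality holds because the node is not a stop node. The right one is clear if $I=[0,T)$. Otherwise $I$ is half of an interval $I'=[s',t')$ that was split at a node $(i,I')$ with $i\le j$, and
$$t-r_j\le t'-r_i=|I'|+(s'-r_i)<2|I'|=4|I|.$$

### 2.3 Labellings and schedules

**Lemma 2.** *In a valid labelling every job is postponed somewhere, and EDF meets the resulting deadlines $d_j$.*

*Proof.* By (1), job $j$ has a choose node on path $\tau=\lfloor r_j\rfloor$. It is postponed there, since otherwise $M(A_\tau)\ge r_j+p_j>\tau$. So $d_j$ is defined, and it is an integer in $(r_j,T]$.

Now let $\tau<T$ be a deadline, and suppose $d_j\le\tau$. By (1), $j$ has a choose node $(j,[s,t))$ on path $\tau$. Since $t>\tau\ge d_j$, it is accepted there. Thus
$$\{j:d_j\le\tau\}\subseteq A_\tau,$$
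and so $M(\{j:d_j\le\tau\})\le\tau$. The same inequality is trivial for $\tau=T$. Apply Lemma 1. ∎

**Lemma 3.** *Some valid labelling costs at most $6\,\mathrm{OPT}$.*

*Proof.* Take an optimal schedule, with completion times $C_j$ and flow times $F_j\ge1$. Accept $j$ at $[s,t)$ if and only if $C_j\le s$. The optimal schedule finishes $A_\tau$ by time $\tau$, so this labelling is valid by Lemma 1.

Fix $j$. The intervals $I=[s,t)$ at which $j$ is postponed are disjoint, and each has $s<C_j$.

The rightmost one belongs to a choose node, so $|I|\le\max(1,s-r_j)\le F_j$. Hence it has $t-r_j=(s-r_j)+|I|\le2F_j$.

Each of the others ends before $C_j$. It therefore meets $[r_j,C_j)$ in an interval of length $\min(|I|,\,t-r_j)$, which is at least $(t-r_j)/4$ by (2). By disjointness, these values $t-r_j$ sum to at most $4F_j$.

So job $j$ is charged at most $6w_jF_j$ in total. ∎

The term $w_j(d_j-r_j)$ is one of the charges paid by job $j$. So by Lemma 2 the schedule costs no more than the labelling, and by Lemma 3 the algorithm is a $6$-approximation.

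### 2.4 Running time

The right endpoint of an interval $I$ is a multiple of $|I|$. By (2), there are thus at most four non-leaf nodes for each job and each length. The tree has $O(n\log(2T))=O(n\log(2nP))$ nodes.

To handle the parameter $b$, we round the charges. Let $L=\sum_jw_jp_j$. Then
$$L\le\mathrm{OPT}\le nL,$$
because giving priority to smaller jobs yields $F_j\le np_j$. Put $\delta=\varepsilon L/n$, and replace every charge $c$ in the recurrence by the integer $\lfloor c/\delta\rfloor$.

By Lemma 3, the labelling now found has rounded cost at most $6\,\mathrm{OPT}/\delta$. Each term $w_j(d_j-r_j)$ is a single charge, so it loses less than $\delta$ in the rounding. By Lemma 2, the schedule costs at most
$$\sum_jw_j(d_j-r_j)\le6\,\mathrm{OPT}+n\delta\le(6+\varepsilon)\mathrm{OPT}.$$

The rounded optimum is at most $B=\lfloor6n^2/\varepsilon\rfloor$. Since charges are nonnegative, we may replace every value above $B$ by $\infty$. At each node, the function $b\mapsto V(j,I,b)$ is nondecreasing, by induction from the leaves, and takes values in $\{0,1,\dots,B,\infty\}$. So it is a step function with $O(B)$ steps, which we store as a sorted list.

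Sums, minima and the substitution $b\mapsto\max(b,r_j)+p_j$ each take $O(B)$ operations on such lists. Computing all lists bottom-up and tracing back from the root therefore takes
$$O(Bn\log(2nP))=O(\varepsilon^{-1}n^3\log(2nP))$$
operations, which dominates the time for sorting and for EDF. Every breakpoint is an integer in $[0,T)$ minus the total size of a set of jobs, so it has polynomial bit length. This proves Theorem 1. ∎

**Remark.** For integer data no scaling is needed, since Lemmas 1–3 use only $p_j\ge1$ and $T\ge r_n+\sum_jp_j$. Tabulating the unrounded recurrence for $b=0,\dots,T$ gives ratio $6$ in time $O(nT\log T)$.

## 3. The same method gives an approximation scheme

We now let a job be accepted on a suffix of an interval. The number $b$ then becomes a step function of $\tau$, and we show that constantly many steps suffice. Fix an integer $m\ge1$ and put $K=m2^{m+3}+1$.

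### 3.1 Integer data

Normalize the instance as in Section 2. Round every $r_j$ and $p_j$ up to a multiple of $\eta=1/((n+1)m)$. Each $M(S)$ grows by at most $(n+1)\eta=1/m$. If $C_j$ are the original optimal completion times, Lemma 1 shows that the deadlines $C_j+1/m$ can be met after rounding. Since $F_j\ge1$, the optimum grows by a factor of at most $1+1/m$.

Conversely, a schedule for the rounded instance can be used for the original one. Each flow time then grows by at most $\eta$, which is again a factor of at most $1+1/m$.

Divide all times by $\eta$. At the cost of a factor $(1+1/m)^2$, we may now assume that all $r_j$ and $p_j$ are integers and that $p_j\ge m$. Redefine $T=r_n+\sum_jp_j$, which is polynomial in $n$, $P$ and $m$. Below, $\mathrm{OPT}$ refers to this instance.

### 3.2 The recurrence

A state is a triple $(j,[s,t),b)$. Here $0\le s<t\le T$ are integers, and $b:\{s,\dots,t-1\}\to\{0,\dots,T\}$ is a function with at most $K$ *jumps*. A jump is a point $\tau\in(s,t)$ with $b(\tau)\ne b(\tau-1)$.

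If $r_j\ge t$, the value of the state is $0$ when $b(\tau)\le\tau$ for all $\tau$, and $\infty$ otherwise. If $r_j<t$, its value is the minimum over the following moves.

- **Split** at any integer $x\in(s,t)$. The value is the sum of the values of $(j,[s,x),b)$ and $(j,[x,t),b)$, with $b$ restricted to each part.
- **Choose** any integer $e\in[s,t]$, provided $r_j\le s$. The charge is $0$ if $e=s$, and $w_j(e-r_j)$ otherwise. The value is this charge plus the value of $(j+1,[s,t),b')$, where
$$b'(\tau)=\begin{cases}b(\tau)&\text{if }\tau<e,\\ \max(b(\tau),r_j)+p_j&\text{if }\tau\ge e.\end{cases}$$
The move is allowed only if the new triple is a state.

The choices $e=s$ and $e=t$ are the "accept" and "postpone" of Section 2. There are $n(T+1)^{O(K)}$ states, each with $O(T)$ moves, and every move increases $j$ or shortens the interval. So for fixed $m$, all values can be computed in time polynomial in $n$ and $P$.

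The value of $(1,[0,T),0)$ is the least total charge of a tree of allowed moves whose leaves all pass their tests. Call such a tree *valid*. Paths are defined as before, and (1) still holds. Let $A_\tau$ consist of the jobs whose choose node on path $\tau$ has $e\le\tau$. The leaf tests again say that $M(A_\tau)\le\tau$ for all $\tau$.

**Lemma 4.** *A valid tree yields a schedule whose cost is at most the total charge.*

*Proof.* Let $d_j$ be the largest $e$ among the choose nodes of $j$ that have $e>s$. There is such a node on path $r_j$, because $j\notin A_{r_j}$. Thus $r_j<d_j\le T$.

If $d_j\le\tau<T$, then the choose node of $j$ on path $\tau$ has $e=s\le\tau$ or $e\le d_j\le\tau$. In both cases $j\in A_\tau$. As in Lemma 2, EDF meets all the deadlines. Finally, $w_j(d_j-r_j)$ is one of the charges paid by $j$. ∎

**Lemma 5.** *Some valid tree has total charge at most $(1+8/m)(1+1/m)\,\mathrm{OPT}$.*

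*Proof.* Let $C_j$ and $F_j\ge m$ come from an optimal schedule. Let $u_j\ge1$ be the largest power of two that is at most $F_j/m$. Round $C_j$ up to a multiple $D_j$ of $u_j$, and put $f_j=D_j-r_j$. Then
$$f_j\le(1+1/m)F_j\qquad\text{and}\qquad u_j>\frac{F_j}{2m}\ge\frac{f_j}{4m}. \tag{3}$$

*The tree.* Fix a power of two $H\ge2^mT$. Pick $a\in\{0,\dots,m-1\}$ and $h\in\{0,\dots,H-1\}$ independently and uniformly at random. A *scale* is a number $2^k\le H$ with $k\ge0$ and $k\equiv a\pmod m$. An integer $x$ is a *cut for $j$* if some scale $\ell$ satisfies
$$x\equiv h\pmod\ell\qquad\text{and}\qquad r_j<x\le r_j+2\ell .$$
If $i\le j$, then every cut for $i$ that exceeds $r_j$ is also a cut for $j$.

Consider a node $(j,[s,t))$ with $r_j<t$. If the open interval $(s,t)$ contains $r_j$ or a cut for $j$, split at the first such point. Otherwise $r_j\le s$, and we choose as $e$ the point of $[s,t]$ closest to $D_j$.

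If $e\le\tau<t$, then $C_j\le D_j\le\tau$. So the optimal schedule finishes $A_\tau$ by time $\tau$, and every leaf passes its test.

*The moves are allowed.* Every value $b(\tau)$ has the form $M(S)$, so it is at most $T$. Splitting creates no jumps. It remains to count the jumps of $b'$ at a choose node $(j,[s,t))$.

Put $y=s+1-r_j$, so that $1\le y\le T$. There is a scale $\ell$ with $y\le\ell\le2^my$. The interval $(r_j+\ell,\,r_j+2\ell]$ contains a cut for $j$. This cut exceeds $s$, and we did not split, so it is at least $t$. Hence
$$t-s\le t-r_j\le2\ell\le2^{m+1}y.$$

Every jump of $b'$ is a point $D_i\in(s,t)$ with $i\le j$. For such a point, $f_i\ge s+1-r_j=y$. By (3), $D_i$ is a multiple of a power of two larger than $y/(4m)$. Distinct jumps are therefore more than $y/(4m)$ apart, and there are at most $4m\cdot2^{m+1}+1=K$ of them.

*The charges.* The nodes at which $j$ pays have disjoint intervals $[s,t)$ with $s<D_j$. The rightmost one pays at most $w_jf_j$. Each of the others has $t<\min(D_j,T)$ and pays $w_j(t-r_j)$. Its endpoint $t$ was created by a split for some job $i\le j$. Since $t>r_j\ge r_i$, it is a cut for $i$, and hence for $j$.

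So $j$ pays at most $w_j(f_j+X_j)$, where $X_j$ is the sum of $x-r_j$ over the cuts $x<D_j$ for $j$. Each power of two $\ell\in[1,H]$ is a scale with probability $1/m$. Given that it is a scale, we bound its contribution to $X_j$ as follows.

- If $\ell\le f_j$, it gives two cuts, which contribute at most $\ell+2\ell=3\ell$.
- If $\ell>f_j$, it gives at most one cut below $D_j$. That cut exists with probability at most $f_j/\ell$ and contributes at most $f_j$.

Summing over powers of two,
$$\mathbb E[X_j]\le\frac1m\Big(\sum_{\ell\le f_j}3\ell+\sum_{\ell>f_j}\frac{f_j^2}{\ell}\Big)\le\frac{6f_j+2f_j}{m}.$$
Hence some choice of $a$ and $h$ gives total charge at most $(1+8/m)\sum_jw_jf_j$. Now apply (3). ∎

By Lemmas 4 and 5 and Section 3.1, the dynamic program has approximation ratio $(1+8/m)(1+1/m)^3$ on the original instance. It is deterministic, since randomness was used only to show that a cheap tree exists. Taking $m=O(1/\varepsilon)$ large enough proves Theorem 2. ∎
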